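\documentclass[reprint,amsmath,amssymb,aps]{revtex4-2}

\begin{document}

\title{The Fastest Microscopic Gyration with Dissipative Coupling}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
A Brownian ellipsoid in an isotropic trap can gyrate under anisotropic noise, because its mobility tensor couples the two coordinates. The known formula for the frequency is obtained by freezing the orientation at a small mean tilt. Here we let the mobility and the noise follow an arbitrary stationary protocol, independent of the position, and we find the largest frequency that can be reached. For trap stiffness $k$, mean mobility $\bar\Gamma$ and noise temperatures between $T_-$ and $T_+$, we prove that $|\omega|\le 2k\bar\Gamma\,(T_+^{1/4}-T_-^{1/4})/(T_+^{1/4}+T_-^{1/4})$. The bound is attained at every temperature ratio, by an ellipsoid of a definite shape that spins together with its noise axes at half the frequency of gyration. This gyrator is strictly faster than every time-independent one with the same relaxation rate and temperatures, by a factor that tends to two at large temperature ratio. The bound extends to all static harmonic traps, and hence to conservative coupling. We also solve a model with temperatures fixed in the laboratory for arbitrary orientational dynamics. Finally, we carry the results over to a granular ellipsoid, which gyrates when it spins even if its noise is isotropic.
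\end{abstract}

\maketitle

\section{Introduction}

Sadi Carnot began his study of heat engines by asking whether their improvement has ``a limit which the nature of things will not allow to be passed by any means whatever'' \cite{carnot}. His answer for the efficiency involves only the temperatures of the baths. A limit on speed must also involve a relaxation rate. In this work we find such a limit for one of the simplest microscopic machines, together with the machine that reaches it.

The Brownian gyrator is a trapped particle in a plane that feels different temperatures along two directions \cite{exartier,filliger}. If the axes of the trap are not those of the temperatures, a steady probability current circulates around the minimum. Its mean angular velocity was calculated in \cite{dotsenko,mancois}. The gyrator has been realised with a colloid \cite{argun} and with an electrical circuit \cite{chiang}. The role of inertia has been studied in \cite{mancois,bae,martins}, and the large fluctuations of the angular velocity in \cite{viot}.

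Dutta and Saha \cite{ds23} showed that the anisotropy of the trap can be replaced by that of the particle. An ellipsoid has different mobilities along its two axes, and a tilt turns this difference into a \emph{dissipative coupling} of the coordinates. For a nearly spherical particle with a small mean tilt, they replaced the orientation by its average and obtained
\begin{equation}
\omega=a\,u\,(T_y-T_x)\sqrt{\frac{1-u^2}{4T_xT_y+u^2(T_y-T_x)^2}} .
\label{known}
\end{equation}
Here $a$ is the relaxation rate in the trap and $u$ is the coupling constant. The same expression holds for a sphere in an anisotropic trap \cite{mancois}. They also found its counterpart for the velocity of a granular ellipsoid. Their later work treats the ellipsoid as a heat engine \cite{ds25}. It also treats a trapped ellipsoid with inertia, numerically in general and analytically for small shape anisotropy \cite{ds26}.

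Time-dependent gyrators have been optimised for other purposes. Movilla Miangolarra \emph{et al.} modulated the trap and reduced the harvesting of work to an isoperimetric problem \cite{movilla}. Patr\'on \emph{et al.} found the fastest connection between two steady states \cite{patron}. Loading by a shear flow \cite{abdoli} and stochastic resetting \cite{majumdar} have also been studied. For Markov jump processes, the asymmetry of cross-correlations is bounded in terms of the cycle affinity \cite{ohga}. To our knowledge, the largest frequency of a gyrator has not been determined beyond time-independent formulas such as Eq.~(\ref{known}).

We go beyond these results in three ways.

(A) We let the mobility and the noise vary in time, with no small parameter. Our main result is that, for noise temperatures between $T_-$ and $T_+$,
\begin{equation}
\boxed{\;\max|\omega|=2a\,\frac{T_+^{1/4}-T_-^{1/4}}{T_+^{1/4}+T_-^{1/4}}\;}
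\label{main}
\end{equation}
where the maximum is over all protocols with mean relaxation rate $a$. We give an optimal protocol explicitly. It is strictly faster than Eq.~(\ref{known}) at any value of $u$.

(B) For temperatures fixed in the laboratory, we find the frequency for arbitrary orientational dynamics. The result is exact for one natural form of the noise, and has a controlled error for the form used in \cite{ds23}.

(C) We bound the frequency of the granular ellipsoid for arbitrary orientational dynamics. We show that it can gyrate with equal noise strengths and no mean tilt.

The paper is organised as follows. In Sec.~\ref{brownian} we define the Brownian model, derive an exact expression for the frequency, evaluate it in solvable cases, and prove Eq.~(\ref{main}). Section~\ref{granular} treats the granular ellipsoid, and Sec.~\ref{conservative} treats anisotropic traps. All results are analytical.

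\section{Gyration of a Brownian Ellipsoid with a Moving Orientation}
\label{brownian}

\subsection{The Model}

The centre $\mathbf r=(x,y)$ of an overdamped ellipsoid obeys \cite{han,ds23}
\begin{equation}
\dot{\mathbf r}=-k\,\Gamma(t)\,\mathbf r+\mathbf f(t).
\label{eom}
\end{equation}
We set $k_B=1$. The equation has three ingredients.

(i) The trap is static and isotropic, with stiffness $k$.

(ii) The mobility tensor is
\begin{equation}
\Gamma=\Gamma_\parallel\,\hat{\mathbf e}\hat{\mathbf e}^T+\Gamma_\perp(1-\hat{\mathbf e}\hat{\mathbf e}^T),
\end{equation}
where $\hat{\mathbf e}=(\cos\phi,\sin\phi)^T$ is the long axis and $\Gamma_\parallel\ge\Gamma_\perp$. We write
\begin{equation}
\bar\Gamma=\frac{\Gamma_\parallel+\Gamma_\perp}{2},\quad
\epsilon=\frac{\Gamma_\parallel-\Gamma_\perp}{\Gamma_\parallel+\Gamma_\perp},\quad
a=k\bar\Gamma .
\end{equation}
The dissipative coupling is $\Gamma_{xy}=\epsilon\bar\Gamma\sin2\phi$.

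(iii) Given the functions $\Gamma(t)$ and $D(t)$, the noise $\mathbf f$ is Gaussian, with mean zero and covariance $2D(t)\delta(t-t')$.

\subsubsection{Motion of the orientation}

We call the pair $(\Gamma(t),D(t))$ a \emph{protocol}. We assume that it is a stationary, piecewise continuous process of symmetric matrices, whose eigenvalues stay in a compact subinterval of $(0,\infty)$. We also assume that it is independent of the white noise that generates $\mathbf f$, so there is no feedback from the position. Angular brackets denote the average over the protocol.

This class contains an orientation driven by rotational noise and a constant torque \cite{ds23} or a restoring torque \cite{ds26}. It contains rotation with inertia, and every periodic protocol with a uniformly random phase. The main result also allows the shape to change in time, in which case $a=k\langle{\rm tr}\,\Gamma\rangle/2$.

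\subsubsection{Noise temperatures}

In equilibrium $D=T\Gamma$. In general we define the noise temperatures as the eigenvalues of
\begin{equation}
\Theta=\Gamma^{-1/2}D\,\Gamma^{-1/2}.
\end{equation}
They lie between $T_-$ and $T_+$ precisely when
\begin{equation}
T_-\Gamma(t)\le D(t)\le T_+\Gamma(t),
\label{class}
\end{equation}
in the sense of quadratic forms. Every protocol satisfies this for some $T_\pm>0$.

These are the physical temperatures when the friction $\Gamma^{-1}=\gamma_++\gamma_-$ comes from two baths, each obeying its fluctuation--dissipation relation. In that case $D=\Gamma(T_+\gamma_++T_-\gamma_-)\Gamma$, and Eq.~(\ref{class}) holds. We take $T_+>T_-$ and define
\begin{equation}
\ell=\frac14\ln\frac{T_+}{T_-},\qquad
c=\tanh\frac\ell2=\frac{T_+^{1/4}-T_-^{1/4}}{T_+^{1/4}+T_-^{1/4}} .
\end{equation}
The right side of Eq.~(\ref{main}) is then $2ac$.

\subsection{Results}

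\subsubsection{Covariance matrix and stationary distribution}

Put $A=k\Gamma$. For a given history of the protocol, Eq.~(\ref{eom}) is linear. Hence $\mathbf r(t)$ has a centred Gaussian density $P_\Sigma$, whose covariance obeys \cite{vankampen}
\begin{equation}
\dot\Sigma=-A\Sigma-\Sigma A+2D .
\label{lyap}
\end{equation}
Let $U(t,t')$ be the propagator of $\dot{\mathbf r}=-A\mathbf r$. It decays exponentially, so Eq.~(\ref{lyap}) has exactly one solution that is bounded for all times,
\begin{equation}
\Sigma(t)=2\int_{-\infty}^t U(t,t')D(t')U(t,t')^T\,dt' .
\label{sigma}
\end{equation}
This solution is a stationary process. The stationary density of the position is the mixture $\langle P_\Sigma\rangle$, which need not be Gaussian.

The matrices $T_+/k-\Sigma$ and $\Sigma-T_-/k$ obey Eq.~(\ref{lyap}) with $D$ replaced by $T_+\Gamma-D$ and $D-T_-\Gamma$, respectively. Both sources are non-negative, so Eq.~(\ref{sigma}) gives
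\begin{equation}
T_-\le k\Sigma(t)\le T_+ .
\label{box}
\end{equation}

\subsubsection{Probability current and frequency of gyration}

For a given history, the probability current is $V\mathbf r\,P_\Sigma$, with $V=-A+D\Sigma^{-1}$. The stationary current is $\mathbf J=\langle V\mathbf r\,P_\Sigma\rangle$. As in \cite{mancois,ds23}, the frequency of gyration is
\begin{equation}
\omega=\int\frac{\mathbf r\times\mathbf J}{r^2}\,d^2r=\int_0^{2\pi}\!d\theta\int_0^\infty\! dr\,J_\theta .
\label{def}
\end{equation}
We keep its sign, which is positive for anticlockwise motion.

The integral can be done before averaging. Let the indices $1,2$ refer to right-handed principal axes of $\Sigma$. Let its eigenvalues be $s_1^2,s_2^2$, and put $s=s_1s_2=\sqrt{\det\Sigma}$. The Gaussian mean of $r_1r_2/r^2$ vanishes. That of $r_1^2/r^2$ is
\begin{equation*}
\frac1{2\pi}\int_0^{2\pi}\frac{s_1^2\cos^2\alpha\;d\alpha}{s_1^2\cos^2\alpha+s_2^2\sin^2\alpha}=\frac{s_1}{s_1+s_2}.
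\end{equation*}
Therefore $\omega=\langle w\rangle$, where
\begin{equation}
w=\frac{V_{21}s_1-V_{12}s_2}{s_1+s_2}
=-\frac{s_1-s_2}{s_1+s_2}\Big(A_{12}+\frac{D_{12}}{s}\Big).
\label{w}
\end{equation}
In terms of a commutator, this reads in the laboratory frame
\begin{equation}
w=\frac{[\,A+D/s\,,\,\Sigma\,]_{xy}}{{\rm tr}\,\Sigma+2s}.
\label{wlab}
\end{equation}

\subsubsection{Temperatures fixed in the laboratory}

Consider a rigid ellipsoid with the noise variances of \cite{ds23}, namely $D_{xx}=T_x\Gamma_{xx}$ and $D_{yy}=T_y\Gamma_{yy}$. We write the cross-correlation as $D_{xy}=T_0\Gamma_{xy}$ with a constant $T_0$. The reduced equations of \cite{ds23} have $T_0=0$.

First take $T_0=(T_x+T_y)/2$, which restores the Einstein relation when $T_x=T_y$. With $\mathsf T={\rm diag}(T_x,T_y)$, this choice is $D=(\Gamma\mathsf T+\mathsf T\Gamma)/2$. It is positive definite at all angles when $\epsilon^2<4T_xT_y/(T_x+T_y)^2$. The constant matrix $\Sigma=\mathsf T/k$ solves Eq.~(\ref{lyap}) for every function $\phi(t)$. Equation~(\ref{wlab}) then gives exactly
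\begin{equation}
\omega=a\,\epsilon\,\langle\sin2\phi\rangle\,\frac{T_y-T_x}{2\sqrt{T_xT_y}} .
\label{lab}
\end{equation}
For a linear restoring torque, $\phi$ is Gaussian with some mean $\phi_0$ and variance $\sigma_\phi^2$, and $\langle\sin2\phi\rangle=e^{-2\sigma_\phi^2}\sin2\phi_0$. A constant torque with rotational noise makes $\phi$ uniform on the circle, and the frequency (\ref{lab}) vanishes.

For any other $T_0$, Eq.~(\ref{lab}) holds as $\epsilon\to0$ with an error $O(\epsilon^2)$, uniformly over all orientational dynamics. To see this, write $\Sigma=\mathsf T/k+\delta\Sigma$. Let $\delta D=O(\epsilon)$ be the change in $D$. Then $\delta\Sigma$ obeys Eq.~(\ref{lyap}) with source $\delta D$. Equation~(\ref{sigma}) gives $\delta\Sigma=O(\epsilon)$, and averaging Eq.~(\ref{lyap}) gives
\begin{equation*}
a\langle\delta\Sigma\rangle=\langle\delta D\rangle+O(\epsilon^2).
\end{equation*}
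The numerator of Eq.~(\ref{wlab}) is $O(\epsilon)$, so the change in the denominator matters only at second order. The numerator changes by
\begin{equation*}
\frac{[\,\mathsf T,\;a\,\delta\Sigma-\delta D\,]_{xy}}{\sqrt{T_xT_y}}+O(\epsilon^2),
\end{equation*}
and the average of this change is $O(\epsilon^2)$.

Thus the leading term of Eq.~(\ref{known}) holds with $u=\epsilon\langle\sin2\phi\rangle$. Neither the tilt nor its fluctuations need to be small.

\subsubsection{Fixed tilt and uniform spin}

Now let $\phi=\phi_0+\Omega t$, which is the motion under a constant torque without rotational noise. Let the noise matrix be a constant $D_0$ in the frame of the body. The case $\Omega=0$ is an arbitrary fixed tilt. In the body frame the drift is $-B\mathbf r$, where
\begin{equation}
B=a\begin{pmatrix}1+\epsilon&0\\0&1-\epsilon\end{pmatrix}+\Omega\, Q,\qquad
Q=\begin{pmatrix}0&-1\\1&0\end{pmatrix}.
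\end{equation}

We use the standard solution for constant coefficients \cite{kwon}. The equation $B\Sigma+\Sigma B^T=2D_0$ says that $B\Sigma=D_0-qQ$ for some number $q$. The symmetry of $B\Sigma B^T$ and the identity $BQ+QB^T=({\rm tr}\,B)Q$ give
\begin{equation}
q=\frac{(BD_0)_{xy}-(BD_0)_{yx}}{{\rm tr}\,B},
\label{q}
\end{equation}
with components taken along the body axes. Taking determinants gives $s^2\det B=\det D_0+q^2$.

Adding back the rotation of the frame, the current in the laboratory has $V=\Omega Q+qQ\Sigma^{-1}$. The first form of Eq.~(\ref{w}) yields
\begin{equation}
\omega=\Omega+\frac qs=\Omega+q\sqrt{\frac{\det B}{\det D_0+q^2}} .
\label{spin}
\end{equation}

Let $\Theta$ have eigenvalues $T_\pm$, with its hot axis at an angle $\beta$ to the long axis. In the body frame,
\begin{equation*}
\frac{\Theta}{\sqrt{T_+T_-}}=\cosh2\ell+\sinh2\ell\begin{pmatrix}\cos2\beta&\sin2\beta\\ \sin2\beta&-\cos2\beta\end{pmatrix}.
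\end{equation*}
Put $\nu=\Omega/a$ and $g=\sqrt{1-\epsilon^2}$, and insert $D_0=\Gamma^{1/2}\Theta\,\Gamma^{1/2}$. Then $\det D_0=\bar\Gamma^2g^2T_+T_-$ and $q=\bar\Gamma\sqrt{T_+T_-}\,z$, and
\begin{align}
\frac\omega a&=\nu+z\sqrt{\frac{g^2+\nu^2}{g^2+z^2}},\label{closed}\\
z&=\epsilon\sinh2\ell\,(g\sin2\beta-\nu\cos2\beta)-\nu\cosh2\ell .\label{z}
\end{align}

At fixed tilt, $|\omega|$ increases with $|z|$. It is therefore largest at $\beta=\pi/4$, with the noise temperatures at the ends of their allowed range. With $S=\sinh2\ell$, its value there is
\begin{equation*}
a\,\epsilon S\sqrt{\frac{1-\epsilon^2}{1+\epsilon^2S^2}} .
\end{equation*}
This is Eq.~(\ref{known}) with $u=\epsilon$, $T_y=T_+$ and $T_x=T_-$. The identity
\begin{equation*}
(1+\epsilon^2S^2)\tanh^2\ell-\epsilon^2(1-\epsilon^2)S^2=(\epsilon^2S-\tanh\ell)^2
\end{equation*}
shows that the best time-independent gyrator has
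\begin{equation}
\omega_{\rm static}=a\tanh\ell=a\,\frac{\sqrt{T_+}-\sqrt{T_-}}{\sqrt{T_+}+\sqrt{T_-}} .
\label{static}
\end{equation}
This value is reached at $\epsilon^2=1/(2\cosh^2\ell)$. For nearly equal temperatures, the optimal coupling tends to the value $1/\sqrt2$ given in \cite{ds23}.

\subsubsection{An upper bound for every protocol}
\label{bound}

We now prove that every protocol obeying Eq.~(\ref{class}) has $|\omega|\le2ac$. We use the verification method of optimal control \cite{fleming}. We exhibit a function $F(\Sigma)$ such that, at every instant,
\begin{equation}
|w|\le c\,\Big({\rm tr}\,A+\frac{dF}{dt}\Big).
\label{key}
\end{equation}

Multiplying $\Sigma$ and $D$ by $k/\sqrt{T_+T_-}$ changes neither Eq.~(\ref{lyap}) nor $w$. After this rescaling, Eq.~(\ref{class}) reads $e^{-2\ell}A\le D\le e^{2\ell}A$. We can therefore separate a hot and a cold part,
\begin{equation}
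A=P^++P^-,\qquad D=e^{2\ell}P^++e^{-2\ell}P^-,
\label{split}
\end{equation}
where
\begin{equation*}
P^+=\frac{D-e^{-2\ell}A}{2\sinh2\ell},\qquad P^-=\frac{e^{2\ell}A-D}{2\sinh2\ell}
\end{equation*}
are positive semidefinite.

Write $s_1=e^{\mu+\rho}$ and $s_2=e^{\mu-\rho}$, so that $\mu$ measures the size of the covariance ellipse and $\rho$ its elongation. Define
\begin{equation}
F=\mu-\kappa\ln(\cosh\mu\,\cosh\rho),\qquad \kappa=\frac1{\cosh\ell-1}.
\label{F}
\end{equation}
We will use the relations
\begin{equation}
1+2\kappa=c^{-2}=\kappa^2\sinh^2\ell .
\label{kappa}
\end{equation}

\emph{Step 1: the derivative of $F$.} In matrix form,
\begin{equation*}
F=\tfrac14\ln\det\Sigma-\kappa\ln\big[\tfrac14{\rm tr}(\Sigma^{1/2}+\Sigma^{-1/2})\big].
\end{equation*}
So $F$ is a smooth function of $\Sigma$. Its derivative involves only the diagonal entries of $\dot\Sigma$ on the principal axes, even when $s_1=s_2$. Put $m=\tanh\mu$ and $p=\tanh\rho$. Then
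\begin{equation*}
\frac{\partial F}{\partial\ln s_i}=\frac{1-\lambda_i}{2},\quad
\lambda_1=\kappa(m+p),\quad\lambda_2=\kappa(m-p).
\end{equation*}
Equation~(\ref{lyap}) gives $\dot\Sigma_{ii}/(2s_i^2)=-A_{ii}+D_{ii}/s_i^2$. Hence
\begin{equation}
\frac{dF}{dt}=\sum_{i=1,2}\frac{1-\lambda_i}{2}\Big(\frac{D_{ii}}{s_i^2}-A_{ii}\Big).
\label{Fdot}
\end{equation}

\emph{Step 2: reduction to one bath.} At fixed $\Sigma$, both $w$ and the right side of Eq.~(\ref{key}) are linear in $(A,D)$. By Eq.~(\ref{split}) and the triangle inequality, it suffices to prove Eq.~(\ref{key}) for $A=P$ and $D=e^{\pm2\ell}P$, with $P\ge0$. For either sign, put
\begin{equation}
\eta=\pm\ell-\mu,\qquad \eta_1=\eta-\rho,\qquad\eta_2=\eta+\rho .
\end{equation}
Then $D_{ii}/s_i^2=e^{2\eta_i}P_{ii}$ and $D_{12}/s=e^{2\eta}P_{12}$. Equations~(\ref{w}) and (\ref{Fdot}) become
\begin{align}
w&=-2p\,e^{\eta}\cosh\eta\;P_{12},\label{w1}\\
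{\rm tr}\,A+\frac{dF}{dt}&=e^{\eta_1}h_1P_{11}+e^{\eta_2}h_2P_{22},\label{rhs}
\end{align}
where $h_i=\cosh\eta_i-\lambda_i\sinh\eta_i$.

Suppose that
\begin{equation}
h_1,h_2\ge0,\qquad c^2h_1h_2\ge p^2\cosh^2\eta .
\label{need}
\end{equation}
Since $P_{11}P_{22}\ge P_{12}^2$, the inequality of arithmetic and geometric means bounds Eq.~(\ref{rhs}) from below by $2e^\eta\sqrt{h_1h_2}\,|P_{12}|$. By Eqs.~(\ref{w1}) and (\ref{need}), this is at least $|w|/c$. It remains to prove Eq.~(\ref{need}).

\emph{Step 3: a sum of squares.} Put $n=\tanh\eta$. The addition formulas for $\cosh$ and $\sinh$ give
\begin{equation}
h_{1,2}=\cosh\eta\,\cosh\rho\;(E\mp pH),
\label{h}
\end{equation}
where
\begin{equation*}
E=1-\kappa mn+\kappa p^2,\qquad H=(1+\kappa)n-\kappa m .
\end{equation*}
Using Eq.~(\ref{kappa}) and $1/\cosh^2\rho=1-p^2$, we find
\begin{equation}
c^2h_1h_2-p^2\cosh^2\eta=c^2\cosh^2\eta\,\cosh^2\rho\;Z,
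\end{equation}
with $Z=E^2-p^2H^2-(1+2\kappa)p^2(1-p^2)$. Expansion verifies the polynomial identity
\begin{align}
Z={}&\big[(1+\kappa)p^2-1+\kappa mn\big]^2\nonumber\\
&+p^2\big[(1+2\kappa)(1-n^2)-\kappa^2(m+n)^2\big].
\end{align}
Because $\mu+\eta=\pm\ell$, we have
\begin{equation*}
(m+n)^2=\sinh^2\ell\;(1-m^2)(1-n^2).
\end{equation*}
With Eq.~(\ref{kappa}), this turns the identity into
\begin{align}
Z={}&\big[(1+\kappa)p^2-1+\kappa mn\big]^2\nonumber\\
&+(1+2\kappa)\,p^2m^2(1-n^2)\;\ge\;0 .
\label{sos}
\end{align}
This proves the second condition in Eq.~(\ref{need}), and in particular $h_1h_2\ge0$.

For the first condition, note that
\begin{equation*}
mn=\frac{\cosh\ell-\cosh(\mu-\eta)}{\cosh\ell+\cosh(\mu-\eta)}\le c^2=\frac1{1+2\kappa}.
\end{equation*}
Thus $\kappa mn<1/2$ and $E>0$. By Eq.~(\ref{h}), $h_1+h_2>0$, so both $h_i$ are non-negative. This completes the proof of Eq.~(\ref{key}).

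\emph{Step 4: averaging.} The process $F(\Sigma(t))$ is stationary, and both it and its derivative are bounded. Hence $\langle dF/dt\rangle=0$, and
\begin{equation}
|\omega|\le\langle|w|\rangle\le c\,\langle{\rm tr}\,A\rangle=2ac .
\label{upper}
\end{equation}

Stationarity was used only in this last step. For a non-stationary protocol started from any centred Gaussian state with positive definite covariance, Eq.~(\ref{key}) still gives
\begin{equation*}
\int_0^\tau|w|\,dt\le c\int_0^\tau{\rm tr}\,A\,dt+c\,[F(\tau)-F(0)].
\end{equation*}

\subsubsection{The fastest gyrator}

The proof also shows what an optimal protocol must look like. At least one of $P^\pm$ is non-zero, and for that bath the inequality in Step 2 is strict unless $Z=0$. Since $\kappa mn<1/2$, the first square in Eq.~(\ref{sos}) can vanish only if $p\ne0$. The second term then forces $m=0$, and the first gives $p^2=1/(1+\kappa)$. So equality in Eq.~(\ref{upper}) requires, almost surely,
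\begin{equation}
\mu=0,\qquad\cosh^2\rho=\cosh\ell .
\end{equation}
The covariance ellipse of an optimal gyrator has a fixed size and shape, and can only turn rigidly.

Accordingly, we take the uniformly spinning ellipsoid with
\begin{gather}
\epsilon^2=\frac{\cosh\ell}{1+\cosh\ell},\qquad \nu=c,\nonumber\\
\cos2\beta=-\frac{c}{\epsilon},\qquad\sin2\beta=\frac g\epsilon .
\label{opt}
\end{gather}
The angle $\beta$ exists because
\begin{equation*}
g^2+c^2=\frac{1}{1+\cosh\ell}+\frac{\cosh\ell-1}{1+\cosh\ell}=\epsilon^2 .
\end{equation*}
Since $c=\sinh\ell/(1+\cosh\ell)$, Eq.~(\ref{z}) gives
\begin{align*}
z&=\epsilon^2\sinh2\ell-c\cosh2\ell\\
&=c\,(2\cosh^2\ell-\cosh2\ell)=c .
\end{align*}
Hence $z=\nu$, and Eq.~(\ref{closed}) becomes
\begin{equation}
\omega=2ac=2\Omega .
\end{equation}
Together with Eq.~(\ref{upper}), this proves Eq.~(\ref{main}). The optimal particle spins in the sense of its gyration, at half the frequency.

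The gain over the best time-independent gyrator is
\begin{equation}
\frac{\max|\omega|}{\omega_{\rm static}}=\frac{2\tanh(\ell/2)}{\tanh\ell}=1+c^2 .
\label{gain}
\end{equation}
It exceeds one for all $T_+>T_-$, and tends to two as $T_+/T_-\to\infty$. For $T_+/T_-=16$, the two frequencies are $2a/3$ and $3a/5$. For $T_+/T_-=256$, they are $6a/5$ and $15a/17$.

In the optimal protocol, $D-T_-\Gamma$ has rank one. The noise is therefore that of a fluid at temperature $T_-$ plus a single random force, as in the experiment of \cite{argun}. The difference is that the line of action of this force turns with the particle.

\subsubsection{A particle of given shape}

The optimum (\ref{opt}) needs $\Gamma_\parallel/\Gamma_\perp>3+2\sqrt2$, whereas a long rod in an unbounded fluid has a ratio of at most two \cite{dhont}. We therefore also give a bound at fixed $\Gamma_\parallel$ and $\Gamma_\perp$.

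In Eq.~(\ref{w}), the prefactor is at most $\tanh\ell$ in modulus, by Eq.~(\ref{box}). Moreover $|A_{12}|\le a\epsilon$ and $|D_{12}|/s\le\frac12{\rm tr}(D\Sigma^{-1})$. Averaging
\begin{equation*}
\frac{d}{dt}\ln\det\Sigma=2\,{\rm tr}(D\Sigma^{-1})-2\,{\rm tr}\,A
\end{equation*}
shows that $\langle{\rm tr}(D\Sigma^{-1})\rangle=2a$. Since $a(1+\epsilon)=k\Gamma_\parallel$, every protocol obeys
\begin{equation}
|\omega|\le k\Gamma_\parallel\tanh\ell .
\label{rigid}
\end{equation}

For every shape, this bound becomes sharp as $T_+/T_-\to\infty$. Take any $\nu<\epsilon$, with $(\cos2\beta,\sin2\beta)$ along $(-\nu,g)$. Then $z\to+\infty$ in Eq.~(\ref{z}), because $\epsilon\sqrt{g^2+\nu^2}>\nu$. Equation~(\ref{closed}) gives $\omega/a\to\nu+\sqrt{g^2+\nu^2}$, which approaches $1+\epsilon$ as $\nu\to\epsilon$.

At fixed tilt, by contrast, Eq.~(\ref{closed}) gives $|\omega|<ag=k\sqrt{\Gamma_\parallel\Gamma_\perp}$. Spinning thus raises the limiting frequency of a given particle by the factor $\sqrt{\Gamma_\parallel/\Gamma_\perp}$.

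\section{Gyration of a Granular Ellipsoid with a Moving Orientation}
\label{granular}

\subsection{The Model}

Following \cite{ds23}, consider an untrapped ellipsoid of unit mass, whose velocity obeys
\begin{equation}
\dot{\mathbf v}=-\gamma(\phi)\,\mathbf v+\mathbf f(t).
\label{eomg}
\end{equation}
The friction tensor has eigenvalues $\gamma_\parallel\le\gamma_\perp$ along the body axes, with mean $\bar\gamma$. The athermal noise has covariance ${\rm diag}(N_x,N_y)\,\delta(t-t')$, with $N_y\ge N_x>0$. The orientation follows any stationary dynamics independent of $\mathbf f$. The frequency $\omega_g$ is defined by Eq.~(\ref{def}) in velocity space, and measures the turning of the direction of motion.

\subsection{Results}

\subsubsection{Bounds on the frequency}

Equation~(\ref{eomg}) is Eq.~(\ref{eom}) with $\mathbf r\to\mathbf v$, $A\to\gamma$ and $D\to\frac12{\rm diag}(N_x,N_y)$. At every orientation,
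\begin{equation*}
\frac{N_x}{2\gamma_\perp}\,\gamma\le D\le\frac{N_y}{2\gamma_\parallel}\,\gamma .
\end{equation*}
The role of $T_+/T_-$ is therefore played by $R=\gamma_\perp N_y/(\gamma_\parallel N_x)$. Equations~(\ref{upper}) and (\ref{rigid}) give
\begin{equation}
|\omega_g|\le\min\left\{2\bar\gamma\,\frac{R^{1/4}-1}{R^{1/4}+1},\;\gamma_\perp\frac{R^{1/2}-1}{R^{1/2}+1}\right\}
\end{equation}
for all orientational dynamics. If the shape and the noise axes may be chosen freely at a given ratio of noise temperatures, the first bound is attained by the protocol (\ref{opt}), with friction in place of mobility.

\subsubsection{Gyration under isotropic noise}

The reduced model of \cite{ds23} gyrates only if $N_x\ne N_y$ and the mean tilt is non-zero. Neither condition is needed once the orientation moves. Let $N_x=N_y=N$ and $\phi=\phi_0+\Omega t$. The noise matrix is then constant in the body frame, and Eq.~(\ref{q}) gives $q=-\Omega N/(2\bar\gamma)$. Equation~(\ref{spin}) yields
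\begin{equation}
\omega_g=\Omega\left[1-\sqrt{\frac{\gamma_\parallel\gamma_\perp+\Omega^2}{\bar\gamma^2+\Omega^2}}\,\right].
\end{equation}
This is non-zero for every spinning particle with $\gamma_\parallel\ne\gamma_\perp$, although the orientation is uniformly distributed. The reason is that isotropic noise and anisotropic friction together give the two body axes different noise temperatures.

\section{A Note on Conservative Coupling}
\label{conservative}

Let the trap be $\frac12\mathbf r^TK\mathbf r$, with any constant positive definite $K$. The variable $K^{1/2}\mathbf r$ obeys Eq.~(\ref{eom}) with $k=1$, mobility $K^{1/2}\Gamma K^{1/2}$ and noise matrix $K^{1/2}DK^{1/2}$. Equation~(\ref{class}) is preserved by this change.

The frequency is preserved as well. The stationary current has no divergence, so its flux through a ray from the origin is the same for all rays. By Eq.~(\ref{def}), this flux equals $\omega/2\pi$. A linear map of positive determinant sends rays to rays and leaves the flux unchanged.

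Consequently, in every static harmonic trap,
\begin{equation}
|\omega|\le\langle{\rm tr}(K\Gamma)\rangle\,\frac{T_+^{1/4}-T_-^{1/4}}{T_+^{1/4}+T_-^{1/4}} .
\end{equation}
The bound is attained by the image of the protocol (\ref{opt}) under the inverse map. By the same argument, Eq.~(\ref{static}) with $2a={\rm tr}(K\Gamma)$ bounds every time-independent overdamped gyrator in a harmonic trap. This includes the overdamped harmonic gyrators of \cite{filliger,dotsenko,mancois}.

\section{Concluding Remarks}

We have determined how fast a planar overdamped particle can gyrate in a static harmonic trap, given its mean relaxation rate and the range of its noise temperatures. Time-independent gyrators obey the square-root law (\ref{static}). A moving orientation exceeds it, and the limit over all protocols is the fourth-root law (\ref{main}), which a uniformly spinning ellipsoid attains. Equation~(\ref{gain}) also shows that a fixed tilt is nearly optimal when the temperatures are close.

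The result has three limits of scope. First, $\omega$ is a property of the ensemble current, and single trajectories fluctuate strongly around it \cite{viot}. Second, we have excluded feedback and modulation of the trap, either of which can stir the particle even at a single temperature. Third, a trapped particle with inertia has a four-dimensional phase space and is not covered. Its gyration in an isotropic trap is reported to differ from the overdamped one \cite{ds26}.

Two constrained versions of the problem remain open. One is the exact optimum for a prescribed shape at a finite temperature ratio. The other is the exact optimum when $\Theta$ is held fixed in the laboratory and only the mobility varies. For the latter, our results place the answer between $\omega_{\rm static}$ and $(1+c^2)\,\omega_{\rm static}$.

\end{document}
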